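\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[theorem]
\newcounter{remark}[section]
\newcommand{\Remark}{\medskip\noindent\stepcounter{remark}{\bf Remark \thesection.\theremark\ \ }}
\newcommand{\Proof}{\noindent{\bf Proof.\ }}
\newcommand{\Q}{\hfill$\scriptstyle\clubsuit$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The framed little discs operads are not algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The configuration spaces of $\C^d$ are smooth algebraic varieties, and the little discs operads carry Galois actions as if they were operads of varieties. Their compositions, however, come from real geometry, and the known algebraic descriptions use logarithmic schemes.

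We prove that smooth varieties do not suffice. For every $n\ge 2$ the framed little $n$-discs operad is not weakly equivalent to an operad of smooth quasi-projective complex varieties. It is not even a homotopy retract of one. The same holds for unitary and spin framings, and for the unframed operad in the plane. The obstruction lies in arity at most four. It is found in the fundamental groups of spaces of symmetric configurations, which the Sullivan conjecture allows us to recover from the homotopy type of the operad.

We also show that the unframed operads of even dimension have no smooth model over a finite field, and we draw the consequences for Swiss-Cheese operads.

\medskip
2020 Math.\ Subj.\ Class.\ 18M75, 55P48, 14F35
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{B} Batanin reconstructs the Fulton--MacPherson operad from the Getzler--Jones cells \cite{GJ} of compactified real configuration spaces. This describes the operad of little $n$-discs by real semialgebraic geometry. The present paper asks whether it can be described by complex algebraic geometry.

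There are good reasons to ask. For $n=2d$ the spaces of the operad are homotopy equivalent to smooth varieties, namely the configuration spaces of $\C^d$. Kontsevich proposed that the motivic Galois group should act on the chains of the operad \cite{K}, and the absolute Galois group does act on its completions for every $n\ge2$ \cite{BH}. An operad of smooth varieties with the right homotopy type would be the simplest explanation. The difficulty is that composition inserts a {\it small} copy of one configuration into another, and smallness is not an algebraic condition.

The known solutions enlarge the category. Vaintrob realised the framed little $2$-discs operad by logarithmic schemes \cite{Va}. Dupont, Panzer and Pym treated the unframed operad using a wider class of logarithmic morphisms \cite{DPP}, and Lindstr\"om gave logarithmic models in even dimensions \cite{Li}. In the opposite direction, holomorphic maps between planar configuration spaces are known to be very rigid \cite{Lin,CS}. This concerns the configuration spaces themselves. It does not exclude other varieties, of arbitrary dimension, with the same homotopy types.

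Our main result, Theorem \ref{main}, excludes all of them for the framed operads of \cite{Ge,SW}. {\it For $n\ge2$ the framed little $n$-discs operad is not a homotopy retract of any operad of smooth quasi-projective complex varieties.} So it has such a model if and only if $n=1$. The theorem applies to many other structure groups, including $U(d)$. It also shows that an algebraic model of the unframed operad could not carry the coordinate reflections which preserve the Getzler--Jones decomposition (Corollary \ref{refl}).

The starting point is that a nonconstant map from a variety to a curve has large image on fundamental groups, whereas a small pair of points turning about each other goes round just one puncture of $\C\setminus\{0,1\}$. Arapura's theorem on pencils \cite{Ar}, a standard source of restrictions on fundamental groups of varieties \cite{DPS}, makes this argument homotopy invariant. That settles $n=2$, a case which may well be known to specialists.

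For $n\ge3$ the spaces of the framed operad have finite fundamental groups, and a further idea is needed. We show that in any algebraic model a finite $p$-group of rotations must act by algebraic automorphisms, after passing to a retract. Its fixed loci are smooth varieties, and the Sullivan conjecture determines their pro-$p$ fundamental groups. For the Klein four-group of half-turns in $\R^3$, the space of free orbits is the complement of three lines and has a free fundamental group of rank five. One of the compositions goes round a single half-line, and this is the contradiction. Fixed points of tori were used earlier, for a different purpose, in the work of Khoroshkin and Willwacher on real models of the framed operads \cite{KW}.

We fall short of a complete answer for the {\it unframed} operads. A point count shows that for even $n$ they have no smooth model over a finite field (Theorem \ref{finite}). Whether they have one over $\C$ for $n\ge3$ remains open, and Remark 6.1 explains where our method stops. The last section applies the results to Swiss-Cheese operads.

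\Remark All varieties are quasi-projective and may be disconnected. They are complex unless another field is named. Operads are symmetric, have a unit, and are indexed by nonempty finite sets. Ignoring nullary operations only makes the results stronger. We write $X^\wedge_p$ for the Bousfield--Kan $p$-completion of a space, $\widehat\pi$ for the pro-$p$ completion of a group, and $F_r$ for the free group of rank $r$.

\section{Framed operads and equivariant compositions}

Let $G$ be a compact Lie group and let $V$ be a finite dimensional orthogonal representation of $G$.

\begin{defin}[\cite{SW}] The operad $P=\D_V\rtimes G$ has as $P(S)$ the space of families
$$(x_s,r_s,g_s)\in V\times(0,1]\times G,\qquad s\in S,$$
such that the open balls with centres $x_s$ and radii $r_s$ are pairwise disjoint and lie in the unit ball. Composition is given by the rule
$$(x,r,g)(x',r',g')=(x+rgx',\,rr',\,gg').$$
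\end{defin}

For $V=\R^n$ and $G=1$ this is the little discs operad $\D_n$, and for $G=SO(n)$ it is the framed little discs operad. We identify $G$ with the subgroup of $P(1)$ formed by the elements $(0,1,g)$.

\begin{defin} A smooth algebraic operad is an operad in the category of smooth varieties. A topological operad is dominated by such an operad $O$ if it is a retract of $O(\C)$ in the homotopy category of topological operads, that is, after inverting the aritywise weak equivalences.
\end{defin}

In particular, an operad weakly equivalent to $O(\C)$ is dominated by $O$. From now on we write $O$ for $O(\C)$.

For any operad $O$ and any surjection $f:S\to T$ there is a composition map
$$\mu_f:\ O(T)\times\prod_{t\in T}O(f^{-1}t)\longrightarrow O(S).$$
Let $A$ be a finite group and $\phi:A\to O(1)$ a homomorphism. Then $A$ acts on $O$ by the operad automorphisms
$$x\mapsto \phi(a)\circ x\circ(\phi(a)^{-1},\ldots,\phi(a)^{-1}).$$
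If $f$ is a map of $A$-sets, we combine this action with the permutation of inputs. Then $\mu_f$ is equivariant. We denote this equivariant map by $\mu_f(O,\phi)$, and its restriction to fixed points by $\mu_f(O,\phi)^A$.

We need the homotopy invariance of this construction. A topological operad, possibly coloured, determines an $\infty$-operad $O^\otimes$, and Dwyer--Kan equivalences determine equivalences \cite[\S2.1.1]{HA}. If $O$ has one colour, the space of objects of $O^\otimes$ of arity one is $BO(1)^\times$. Here $O(1)^\times$ is the union of the components which are invertible in $\pi_0O(1)$.

\begin{lemma}\label{natural} Let $f:S\to T$ be a surjection of finite $A$-sets. Each map $c:BA\to BO(1)^\times$ makes $\mu_f$ a map of spaces with homotopy coherent $A$-action. This construction is natural for maps of $\infty$-operads under $BA$. For $c=B\phi$ it is represented by $\mu_f(O,\phi)$.
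\end{lemma}

\Proof The space of objects of $O^\otimes$ over $S$ is $(BO(1)^\times)^S$, naturally in bijections of $S$ and in maps of $\infty$-operads. So $c$ and the action on $S$ define a functor $c_S:BA\to O^\otimes$. In the same way we get $c_T$, and $c_*$ for the one-point set. Composition
$$\mathrm{Map}(c_T,c_*)\times \mathrm{Map}(c_S,c_T)\longrightarrow \mathrm{Map}(c_S,c_*)$$
is a map of spaces with coherent $A$-action, as it is for three objects with $A$-action in any $\infty$-category. The map $\mu_f$ is its restriction to the components over $T\to *$ and $f$. These components are invariant because $f$ is equivariant. When $c=B\phi$ the three functors are strict, and the action is the one described above. \Q

\section{Unary operations of an algebraic operad}

The unary operations of an algebraic operad form only a monoid. Even if this monoid is homotopy equivalent to a group, its elements need not be invertible. We remove this difficulty using a theorem of Brion and Renner \cite{BR}: {\it every element of an algebraic semigroup has a positive power which lies in a subgroup.}

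\begin{pro}\label{group} For every smooth algebraic operad $O$ there is a smooth algebraic operad $Q$ such that $Q^\otimes\simeq O^\otimes$ and $Q(1)^\times$ is a Lie group with finitely many components.
\end{pro}

\Proof Let $M$ be the component of the unit in $O(1)$. For an idempotent $e\in M$ the set $eMe=\{x\in M\mid exe=x\}$ is Zariski closed. Choose $e$ for which this set is minimal.

The morphism $x\mapsto e\circ x\circ(e,\ldots,e)$ of $O(S)$ is idempotent. Let $Q(S)$ be its image, which is also its fixed locus. It is a retract of a smooth variety, so it is smooth. A path from $1$ to $e$ gives a homotopy from the identity to this morphism. Hence $Q(S)\subset O(S)$ is a homotopy equivalence. The varieties $Q(S)$ form an operad with unit $e$.

To compare the two operads, consider the operad with two colours $1$ and $e$, whose operations with input colours $c_1,\ldots,c_k$ and output colour $c_0$ are the $x\in O(k)$ satisfying $c_0\circ x\circ(c_1,\ldots,c_k)=x$. It contains $O$ and $Q$ as full suboperads. The element $e$ gives unary operations in both directions between the two colours, and these are homotopy inverse. So both inclusions are Dwyer--Kan equivalences.

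The component of the unit in $Q(1)$ is $eMe$. If $e'\in eMe$ is idempotent, then $e'Me'\subset eMe$, and these sets are equal by minimality. Thus $e=e'ee'=e'$. So $e$ is the only idempotent of $eMe$. By the theorem of Brion and Renner every element of $eMe$ has an invertible power, and is therefore invertible.

If $x\in Q(1)^\times$, there is $y$ with $xy,yx\in eMe$, so $x$ is invertible as well. Hence $Q(1)^\times$ is a group. It is a manifold with finitely many components and smooth multiplication, so it is a Lie group. \Q

\section{Fixed points of compositions}

We use two classical theorems about a finite $p$-group $A$.

\begin{theorem}[Dwyer--Zabrodsky \cite{DZ}]\label{DZ} If $L$ is a compact Lie group, every map $BA\to BL$ is homotopic to $B\phi$ for some homomorphism $\phi:A\to L$.
\end{theorem}

The same follows for a Lie group with finitely many components, by passing to a maximal compact subgroup.

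\begin{theorem}[Sullivan conjecture; \cite{Mi,Ca,La}]\label{Sul} If an $A$-space $X$ has the equivariant homotopy type of a finite $A$-complex, the natural map
$$(X^A)^\wedge_p\longrightarrow (X^\wedge_p)^{hA}$$
is a weak equivalence.
\end{theorem}

Every semialgebraic set with a semialgebraic $A$-action satisfies this hypothesis, by equivariant triangulation. This covers the spaces of $\D_V\rtimes G$ and all varieties with an algebraic $A$-action.

\begin{pro}\label{transfer} Suppose that $P=\D_V\rtimes G$ is dominated by a smooth algebraic operad. Let $i:A\to G$ be the inclusion of a finite $p$-subgroup, and let $f$ be a surjection of finite $A$-sets. Then the $p$-completion of $\mu_f(P,i)^A$ is a homotopy retract of the $p$-completion of a morphism of smooth varieties.
\end{pro}

\Proof By Proposition \ref{group} there are maps
$$P^\otimes\stackrel{s}{\longrightarrow}Q^\otimes\stackrel{\rho}{\longrightarrow}P^\otimes,\qquad \rho s\simeq \mathrm{id},$$
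where $Q$ is a smooth algebraic operad and $Q(1)^\times$ is a Lie group with finitely many components. By Theorem \ref{DZ} the map $s\circ Bi:BA\to BQ(1)^\times$ is homotopic to $B\phi$ for a homomorphism $\phi$.

By Lemma \ref{natural}, $\mu_f(P,i)$ is then a retract of $\mu_f(Q,\phi)$ as a map of spaces with coherent $A$-action. Apply the functor $X\mapsto(X^\wedge_p)^{hA}$, which preserves underlying weak equivalences. By Theorem \ref{Sul} the completion of $\mu_f(P,i)^A$ is a retract of the completion of $\mu_f(Q,\phi)^A$.

The group $A$ acts on the source and target of $\mu_f(Q,\phi)$ by morphisms of varieties. The fixed locus of a finite group in a smooth complex variety is smooth. So $\mu_f(Q,\phi)^A$ is a morphism of smooth varieties. \Q

\section{Morphisms of varieties and free groups}

For a connected smooth variety $X$ put
$$\Sigma(X)=\{\chi\in\Hom(\pi_1X,\C^*)\mid H^1(X;\C_\chi)\ne0\}.$$
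This is a Zariski closed subset of the group of characters.

\begin{theorem}[Arapura {\cite[\S V.1]{Ar}}]\label{Ar} Every irreducible component of $\Sigma(X)$ which has positive dimension and contains the trivial character is equal to $h^*\Hom(\pi_1C,\C^*)$, for some morphism $h:X\to C$ to a connected smooth curve.
\end{theorem}

Since Proposition \ref{transfer} controls only $p$-completions, we need a consequence for pro-$p$ groups.

\begin{lemma}\label{rank} Let $\iota:Y\to X$ be a morphism of connected smooth varieties. Let $\widehat{\pi_1X}\to\widehat{F_r}$ be a continuous surjection, with $r\ge2$. Then the image $\Lambda$ of $\widehat{\pi_1Y}$ in the abelianisation $\Z_p^r$ of $\widehat{F_r}$ has rank $0$ or $r$.
\end{lemma}

\Proof Put $U=1+p^2\Z_p$, a multiplicative group isomorphic to $\Z_p$. Let $\Gamma\cong U^r$ be the group of continuous homomorphisms $\widehat{F_r}\to U$. Choose a field embedding $\mathbb Q_p\subset\C$. As $\pi_1X$ has dense image in $\widehat{F_r}$, this makes $\Gamma$ a subgroup of $\Hom(\pi_1X,\C^*)$.

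We claim that $\Gamma\subset\Sigma(X)$. Let $\chi\in\Gamma$. The affine group $\Z_p\rtimes U$ is pro-$p$, so a continuous $\chi$-twisted cocycle $\widehat{F_r}\to\Z_p$ can be prescribed arbitrarily on the $r$ generators. By density we obtain $r$ linearly independent cocycles on $\pi_1X$. The coboundaries have dimension at most one. Hence $H^1(X;\C_\chi)\ne0$.

The Zariski closure of $\Gamma$ is therefore an infinite algebraic subgroup contained in $\Sigma(X)$. Its identity component lies in a component of $\Sigma(X)$ to which Theorem \ref{Ar} applies. We get a morphism $h:X\to C$ and a subgroup $\Gamma_0\subset\Gamma$ of finite index, all of whose elements are pulled back from $C$.

Suppose that $h\iota$ is constant. Then $\Gamma_0$ kills $\Lambda$. So does $\Gamma$, because $U$ is torsion free. Hence $\Lambda=0$.

Suppose that $h\iota$ is not constant. Over a dense Zariski open subset of $C$ it is a fibre bundle whose fibre has finitely many components, and the fundamental group of this subset surjects onto $\pi_1C$. So $\pi_1Y$ has image of finite index in $\pi_1C$. If $\Lambda$ had rank less than $r$, some $\chi\ne1$ in $\Gamma$ would kill it. Replacing $\chi$ by a power we may assume that $\chi\in\Gamma_0$, say $\chi=h^*\psi$. Then $\psi$ is trivial on a subgroup of finite index, so $\chi$ has finite order. This is impossible in $\Gamma$. \Q

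\begin{defin} A map $Y\to X$ of connected spaces of finite homotopy type is peripheral if there is a surjection $\pi_1X\to F_r$, with $r\ge2$, such that the image of $\pi_1Y$ in the abelianisation $\Z^r$ has rank one.
\end{defin}

\begin{pro}\label{periph} Suppose that a map restricts to a peripheral map $Y\to X$ between two components. Then its $p$-completion is not a homotopy retract of the $p$-completion of a morphism of smooth varieties.
\end{pro}

\Proof Completion is performed componentwise. So such a retraction would exhibit $Y^\wedge_p\to X^\wedge_p$ as a retract of the completion of a morphism $Y'\to X'$ of connected smooth varieties.

For a connected finite complex $Z$ we have $\pi_1(Z^\wedge_p)\cong\widehat{\pi_1Z}$, naturally \cite[Chapters III, IV]{BK}. By a theorem of Serre, every homomorphism between finitely generated pro-$p$ groups is continuous \cite[Chapter 1]{DDMS}. We obtain a commutative square of continuous homomorphisms
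$$\begin{array}{ccc}
\widehat{\pi_1Y'}&\longrightarrow&\widehat{\pi_1X'}\\
\downarrow&&\downarrow\\
\widehat{\pi_1Y}&\longrightarrow&\widehat{\pi_1X}
\end{array}$$
whose vertical arrows are surjective. Thus $\widehat{\pi_1X'}$ surjects onto $\widehat{F_r}$. The image of $\widehat{\pi_1Y'}$ in $\Z_p^r$ equals that of $\widehat{\pi_1Y}$, which has rank one. This contradicts Lemma \ref{rank}. \Q

\section{Symmetric configurations and the main theorem}

It remains to find peripheral maps among the compositions of $P=\D_V\rtimes G$. Let $i:A\to G$ be the inclusion of a finite subgroup. A point of $P(S)$ is fixed exactly when
$$x_{as}=ax_s,\qquad r_{as}=r_s,\qquad g_{as}=ag_sa^{-1}\qquad(a\in A,\ s\in S).$$
We write $X_1$ for the subspace of $P(S)^A$ on which all $g_s$ are equal to $1$.

\begin{lemma}\label{plane} Suppose that $\dim V^A=2$. Let $f:\{1,2,3\}\to\{1,2\}$ be the map of trivial $A$-sets with $f(1)=f(2)=1$ and $f(3)=2$. Then $\mu_f(P,i)^A$ restricts to a peripheral map between two components.
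\end{lemma}

\Proof Identify $V^A$ with $\C$. The centres of a fixed configuration lie in $\C$, so we have a map
$$z=\frac{x_3-x_1}{x_2-x_1}:\ P(3)^A\longrightarrow Z=\C\setminus\{0,1\},\qquad \pi_1Z=F_2.$$
The space $X_1$ is $\D_2(3)$. It is connected, and $\pi_1X_1\to\pi_1Z$ is surjective. Let $X$ be the component of $P(3)^A$ containing it.

In the source $P(2)^A\times P(2)^A\times P(1)^A$ take a loop $\gamma$ with all framings equal to $1$, in which the inner pair of discs makes one full turn and nothing else moves. Let $Y$ be its component. Then $\mu_f\gamma$ lies in $X_1$, so $\mu_f(Y)\subset X$. The loop $z\mu_f\gamma$ has winding number $\pm1$ about $0$.

In any composite, $x_1$ and $x_2$ lie in a ball which does not contain $x_3$. So $x_3$ is not on the segment $[x_1,x_2]$, and $z\mu_f(Y)\subset\C\setminus[0,1]$. This set is homotopy equivalent to a circle. Hence the image of $\pi_1Y$ in $H_1Z$ has rank exactly one. \Q

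No subgroup of $SO(3)$ has a plane as its fixed space. The next lemma uses a nontrivial action on the inputs instead, and it applies to $SO(n)$ for all $n\ge3$.

\begin{lemma}\label{klein} Let $N\subset A$ be a normal subgroup with $A/N\cong(\Z/2)^2$. Suppose that each of the three nontrivial characters of $A/N$ occurs exactly once in $V^N$. Let $B$ be a subgroup strictly between $N$ and $A$, and let $f:A/N\to A/B$ be the projection. Then $\mu_f(P,i)^A$ restricts to a peripheral map between two components.
\end{lemma}

\Proof We have an orthogonal decomposition $V^N=\R^3\oplus V^A$. The nontrivial elements of $A/N$ act on $\R^3$ by the half-turns about the three coordinate axes. Choose the basis so that $V^B=\R e_3\oplus V^A$.

Let $Z$ be the complement of the three axes in $\R^3$. It is homotopy equivalent to a sphere with six punctures, so $\pi_1Z=F_5$. In a fixed configuration indexed by $A/N$, the centre $x_N$ lies in $V^N$ and its four translates are distinct. So its projection to $\R^3$ defines a map
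$$z:P(A/N)^A\longrightarrow Z.$$
A point of $X_1$ consists of a point $x_N$ of the open unit ball of $V^N$ which projects into $Z$, together with a sufficiently small radius. Therefore $z:X_1\to Z$ is a homotopy equivalence. Let $X$ be the component containing $X_1$.

The source of $\mu_f(P,i)^A$ is $P(A/B)^A\times P(B/N)^B$. Consider the following loop $\gamma$ in it. All framings are $1$ and all radii are $1/4$. The outer discs have centres $x_B=e_3/2$ and $-e_3/2$. The inner discs have centres
$$\pm\tfrac12(\cos\theta,\sin\theta,0),\qquad 0\le\theta\le2\pi.$$
Let $Y$ be the component of $\gamma$. Again $\mu_f\gamma$ lies in $X_1$, so $\mu_f(Y)\subset X$. The loop $z\mu_f\gamma$ is a small circle round the positive half of the third axis. Its class in $H_1Z\cong\Z^5$ is nonzero.

At an arbitrary point of $Y$ the outer discs have centres $x_B=he_3+w$ and $-he_3+w$, with $w\in V^A$, and they have a common radius $r$. Disjointness gives $r\le|h|$. In particular $h\neq0$, so $h>0$ throughout $Y$. The centre $x_N$ of the composite lies in the open disc about $x_B$, so its third coordinate is positive. Thus $z\mu_f(Y)$ lies in the open upper half-space with the third axis removed. This set is homotopy equivalent to a circle. Hence the image of $\pi_1Y$ in $H_1Z$ has rank exactly one. \Q

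\begin{theorem}\label{main} Let $V$ be an orthogonal representation of a compact Lie group $G$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] for some prime $p$ there is a finite $p$-subgroup $A\subset G$, possibly trivial, with $\dim V^A=2$;
\item[\rm(b)] there are finite $2$-subgroups $N\triangleleft A\subset G$ with $A/N\cong(\Z/2)^2$, such that each nontrivial character of $A/N$ occurs exactly once in $V^N$.
\end{itemize}
Then $\D_V\rtimes G$ is not dominated by any smooth algebraic operad.
\end{theorem}

\Proof Lemma \ref{plane} or Lemma \ref{klein} provides a map $f$ for which $\mu_f(P,i)^A$ has a peripheral restriction. By Proposition \ref{periph} its completion is not a retract of the completion of a morphism of smooth varieties. Proposition \ref{transfer} finishes the proof. \Q

\begin{cor}\label{framed} The framed little $n$-discs operad, $n\geq 1$, is weakly equivalent to a smooth algebraic operad if and only if $n=1$. None of the following is dominated by a smooth algebraic operad:
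\begin{itemize}
\item the unframed operad $\D_2$;
\item $\D_n\rtimes G$ for $n\ge2$ and $G=SO(n)$, $O(n)$ or $Spin(n)$;
\item $\D_{2d}\rtimes U(d)$ for $d\ge1$, and $\D_{2d}\rtimes SU(d)$ for $d\ge3$.
\end{itemize}
\end{cor}

\Proof For $n=1$ the operad is equivalent to the associative operad, which consists of finite sets. In dimension two apply (a) with $A=1$. For $n\ge3$ apply (b) to the diagonal subgroup of $SO(3)\subset SO(n)$, with $N=1$. In $Spin(n)$ take the preimages of these two subgroups. For the unitary groups apply (a) to the group of those diagonal matrices in $G$ which have entries $\pm1$ and first entry $1$. \Q

For $U(d)$ the obstruction lies entirely in the compositions. Indeed, the space of arity $k$ is equivalent to $\mathrm{Conf}_k(\C^d)\times GL_d(\C)^k$, and permutations and changes of framing act algebraically on this variety.

\begin{cor}\label{refl} Let $n\ge2$, and let $A$ be generated by the reflection of $\R^n$ in a coordinate $2$-plane. No smooth algebraic operad with an algebraic $A$-action is connected to $\D_n$ by a chain of $A$-equivariant operad maps which are weak equivalences.
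\end{cor}

\Proof If $O$ were such an operad, the smooth algebraic operad $O\rtimes A$ would be weakly equivalent to $\D_n\rtimes A$. This contradicts case (a). \Q

\Remark Without symmetries the argument does not reach $n\ge3$, because in higher codimension going round one puncture can be algebraic. The morphism
$$(x,y)\mapsto(x,\ x+y-xy)$$
is a local isomorphism at the origin and sends $\C^2\setminus\{(0,0)\}$ into $\C^2\setminus\{(0,0),(1,0)\}$. So it represents a small sphere round the first puncture.

\section{Unframed operads over finite fields}

Over a finite field there is a different obstruction, which needs no symmetries. Recall that for $n\ge2$ the rational homology operad of $\D_n$ is generated by a product of degree $0$ and a bracket of degree $n-1$. Its Poincar\'e polynomial in arity $k$ is $\prod_{j=1}^{k-1}(1+jt^{n-1})$ \cite{Co,GJ}.

\begin{theorem}\label{finite} Let $n\ge2$ be even, and let $\ell$ be a prime not dividing $q$. There is no operad $O$ of smooth varieties over $\F_q$ whose geometric $\ell$-adic homology operad is isomorphic to $H_*(\D_n;\mathbb Q_\ell)$.
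\end{theorem}

\Proof Suppose that $O$ exists. Each $O(k)$ is geometrically connected; let $d_k$ be its dimension. Geometric Frobenius acts trivially on $H^0(O(2))$, and by a scalar $\lambda$ on $H^{n-1}(O(2))$. It respects compositions, and the homology is generated in arity two. So it acts by $\lambda^j$ on $H^{j(n-1)}(O(k))$. As $n-1$ is odd, the trace formula and Poincar\'e duality give
$$|O(k)(\F_{q^m})|=q^{md_k}\prod_{j=1}^{k-1}(1-j\lambda^{-m}).$$
The case $k=2$, $m=1$ shows that $\lambda$ is rational. Since $O(2)$ is smooth, Deligne's theorem \cite{De} gives $|\lambda|=q^{w/2}$ for an integer $w\ge n-1$. Hence $\lambda^2=q^w$ is an integer greater than $1$.

Now take $m=2$. The formula shows that $O(2)(\F_{q^2})$ is nonempty and that $O(q^w+1)(\F_{q^2})$ is empty. But composing a binary operation with itself produces operations of every arity greater than one. \Q

\section{Swiss-Cheese type operads}

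We finish with coloured operads. Smooth algebraic operads and domination are defined as before, with the set of colours fixed.

Voronov's Swiss-Cheese operad $\mathbf{SC}^n$ \cite{Vo} has one colour for discs and one for half-discs. Its operations involving only the first colour form $\D_n$. Those involving only the second form an operad equivalent to $\D_{n-1}$. In the framed version each disc carries an element of $SO(n)$ and each half-disc an element of $SO(n-1)$.

\begin{theorem} Let $n\ge2$.
\begin{itemize}
\item The framed Swiss-Cheese operad of dimension $n$ is not dominated by a smooth algebraic operad. Neither are the unframed operads $\mathbf{SC}^2$ and $\mathbf{SC}^3$.
\item No operad of smooth varieties over a finite field has the $\ell$-adic homology operad of $\mathbf{SC}^n$, where $\ell$ is different from the characteristic.
\end{itemize}
\end{theorem}

\Proof Restriction to one colour preserves weak equivalences and smooth algebraic operads, and therefore preserves domination. The first statement follows from Corollary \ref{framed}. For the second, one of the numbers $n$ and $n-1$ is even and at least $2$. Apply Theorem \ref{finite} to the corresponding colour. \Q

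\begin{thebibliography}{99}

\bibitem{Ar} D. Arapura, Geometry of cohomology support loci for local systems I, J. Algebraic Geom. 6 (1997), 563--597.

\bibitem{B} M. A. Batanin, Symmetrisation of $n$-operads and compactification of real configuration spaces, Adv. Math. 211 (2007), 684--725.

\bibitem{BH} P. Boavida de Brito, G. Horel, On the formality of the little disks operad in positive characteristic, J. London Math. Soc. 104 (2021).

\bibitem{BK} A. K. Bousfield, D. M. Kan, Homotopy limits, completions and localizations, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BR} M. Brion, L. Renner, Algebraic semigroups are strongly $\pi$-regular, in: Algebraic monoids, group embeddings, and algebraic combinatorics, Fields Inst. Commun. 71, Springer, 2014.

\bibitem{Ca} G. Carlsson, Equivariant stable homotopy and Sullivan's conjecture, Invent. Math. 103 (1991), 497--525.

\bibitem{CS} L. Chen, N. Salter, Holomorphic maps between configuration spaces of Riemann surfaces, preprint, 2023.

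\bibitem{Co} F. R. Cohen, The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{DPS} A. Dimca, S. Papadima, A. Suciu, Topology and geometry of cohomology jump loci, Duke Math. J. 148 (2009), 405--457.

\bibitem{DDMS} J. D. Dixon, M. du Sautoy, A. Mann, D. Segal, Analytic pro-$p$ groups, 2nd ed., Cambridge University Press, 1999.

\bibitem{DPP} C. Dupont, E. Panzer, B. Pym, Logarithmic morphisms, tangential basepoints, and little disks, preprint, 2024.

\bibitem{DZ} W. Dwyer, A. Zabrodsky, Maps between classifying spaces, in: Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987.

\bibitem{Ge} E. Getzler, Batalin--Vilkovisky algebras and two-dimensional topological field theories, Comm. Math. Phys. 159 (1994), 265--285.

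\bibitem{GJ} E. Getzler, J. D. S. Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, hep-th/9403055.

\bibitem{KW} A. Khoroshkin, T. Willwacher, Real models for the framed little $n$-disks operads, preprint, 2017.

\bibitem{K} M. Kontsevich, Operads and motives in deformation quantization, Lett. Math. Phys. 48 (1999), 35--72.

\bibitem{La} J. Lannes, Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem{Lin} V. Lin, Configuration spaces of $\C$ and $\C\mathbb P^1$: some analytic properties, preprint, 2004.

\bibitem{Li} O. Lindstr\"om, Log geometric models for little disks operads in even dimensions, preprint, 2025.

\bibitem{HA} J. Lurie, Higher Algebra, 2017.

\bibitem{Mi} H. Miller, The Sullivan conjecture on maps from classifying spaces, Ann. of Math. 120 (1984), 39--87.

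\bibitem{SW} P. Salvatore, N. Wahl, Framed discs operads and Batalin--Vilkovisky algebras, Q. J. Math. 54 (2003), 213--231.

\bibitem{Va} D. Vaintrob, Formality of little disks and algebraic geometry, preprint, 2021.

\bibitem{Vo} A. A. Voronov, The Swiss-cheese operad, Contemp. Math. 239 (1999), 365--373.

\end{thebibliography}

\end{document}
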